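\documentclass[11pt,a4paper]{article}
\usepackage{microtype}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\def\emphh#1{{\bf #1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Embedding graphs into embedded graphs in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map from a graph $G$ to an embedded graph $H$ is approximable by an embedding if arbitrarily small perturbations make it injective. We give a deterministic linear-time algorithm that decides whether a simplicial map has this property, and finds the embedding when it does. The embedding of $G$ may be unrestricted or, when $H$ is a plane graph, confined to a given isotopy class. Thus c-planarity with embedded pipes is solvable in optimal time.

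The best previous bound was $O(n\log n)$, due to Akitaya, Fulek and T\'oth, who left the gap to linear time as an open problem.
\end{abstract}

\section{Introduction}

When a drawing of a graph is rounded, compressed or bundled, several vertices may end up at one point and several edges on one arc. One then wants to know whether the overlaps conceal a crossing, or whether an arbitrarily small perturbation removes them all. In the second case the drawing is \emphh{approximable by an embedding}, or a weak embedding.

Cortese et al.~\cite{CDPP09} introduced the combinatorial version of this question, \emphh{c-planarity with embedded pipes}, and solved it for cycles in cubic time. Chang, Erickson and Xu~\cite{CEX15} reduced the time to $O(n\log n)$ for closed walks in a plane graph, and Akitaya et al.~\cite{AAET17} obtained the same bound for arbitrary polygons. In topology the question goes back to Sieklucki~\cite{S69}, Minc~\cite{M97} and M.~Skopenkov~\cite{S03}. By extending Minc's derivative, Fulek~\cite{F17} obtained an $O(n^2)$ algorithm for all planar graphs with a prescribed isotopy class; see~\cite{ADDF17} for the earlier special case of strip planarity. Fulek and Kyn\v{c}l~\cite{FK18} gave the first polynomial algorithm when the embedding is not prescribed.

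The fastest algorithm so far is that of Akitaya, Fulek and T\'oth~\cite{AFT19}. It takes $O(n\log n)$ time, and its authors state the gap between this bound and the linear lower bound as an open problem~\cite[Section~7]{AFT19}. General c-planarity has since been shown to be tractable~\cite{FT22}, in fact in quadratic time~\cite{BFR23}, which gives nothing faster here.

We close the gap, both with and without a prescribed isotopy class. In the problem we are given

\medskip
\noindent{\bf (A)} a graph $G$ and a simplicial map $\gamma$ from $G$ to a graph $H$; so $\gamma$ takes vertices to vertices, and each edge either to the common image of its ends or to an edge joining their images;

\noindent{\bf (B)} a rotation system of $H$, where $H$ may have multiple edges but no loops.
\medskip

The \emphh{thickening} $\mathcal H$ of $H$ is the oriented surface made of a disc $D_\nu$ for each vertex $\nu$ and a rectangle for each edge. A rectangle is glued to the two discs of its ends along arcs called \emphh{valves}, which follow the rotation system. If $H$ is a plane graph, $\mathcal H$ is a small neighborhood of $H$. We refer to the vertices of $H$ and their preimages as \emphh{clusters}, and to the edges of $H$ and their rectangles as \emphh{pipes}.

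An embedding of $G$ in the interior of $\mathcal H$ is \emphh{$H$-compatible} if everything mapped to a cluster $\nu$ lies inside $D_\nu$, and every edge mapped to a pipe crosses each valve of that pipe exactly once and meets no other valve. Let $n$ be the total number of vertices and edges of $G$ and $H$. We work on a RAM with $O(\log n)$-bit words.

\begin{theorem}\label{thm:main}
Each of the following problems can be solved deterministically in $O(n)$ time.
\begin{enumerate}[\rm(a)]
\item Decide whether $G$ has an $H$-compatible embedding. The rotations at any set of vertices of $G$ may be prescribed.
\item For a plane graph $H$, decide whether a given isotopy class of embeddings of $G$ in the plane contains an $H$-compatible embedding.
\end{enumerate}
In both cases such an embedding, if it exists, is constructed in $O(n)$ time.
\end{theorem}

Part~(a) improves the main theorem of~\cite{AFT19}, and part~(b) that of~\cite{F17}. Part~(b) needs a separate argument, because rotations determine neither the outer face nor the nesting of components. As special cases, weakly simple closed walks in a plane graph~\cite{CEX15} and proper instances of strip planarity~\cite{ADDF17} can be recognized in linear time. For drawings given by coordinates we get the following.

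\begin{corollary}\label{cor:main}
Consider a piecewise linear drawing of a graph in the plane, with $n$ vertices and segments in total, in which edges may overlap and pass through vertices. In $O(n^2)$ time one can decide whether it is approximable by an embedding, with or without a prescribed isotopy class, and construct a combinatorial description of the embedding if it is.
\end{corollary}

The earlier bounds were $O(n^4)$ in~\cite{F17} and $O(n^2\log n)$ in~\cite{AFT19}.

\medskip
\noindent{\bf Extensions and limits of our results.}
Part~(a) also holds for non-orientable thickenings (Remark~\ref{rem:nonor}). Unlike Theorem~\ref{thm:main}, Corollary~\ref{cor:main} is not known to be optimal. Its quadratic cost comes from subdividing edges that pass through many vertices. This can be avoided for polygons~\cite{AAET17}, but we do not obtain a near-linear bound for such drawings of general graphs.

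\medskip
\noindent{\bf Strategy of the proof of Theorem~\ref{thm:main}.}
We repeatedly merge two adjacent clusters and split the result into simpler ones. This local derivative is essentially the pipe expansion of~\cite{AFT19}, which builds on the base contraction of~\cite{CDPP09}. We measure progress by the potential of~\cite{F17}. As in~\cite{FK18}, reflections are recorded by Boolean variables, and we describe the possible rotations by embedding trees~\cite{BR16,BFR23}.

The expensive part of a derivative is caused by edges that merely run through the pipe between the two clusters. They must be distributed among the new pipes, yet they need not decrease the potential. In~\cite{AFT19} they are handled by a heavy-path decomposition, at the cost of a logarithmic factor.

Our contribution is a way of never visiting these edges, which means that we do not maintain $\gamma$. It has three parts. First, in a positive input the \emph{number} of such edges in each new pipe is forced by planarity, as in the splitting of weighted train tracks~\cite{AHT06,EN13}. Second, for each path of degree-two vertices we keep two lists that are unchanged when a derivative passes over the path, and that tell us its next turn when one of its ends is processed. Third, we recover $\gamma$ only once, at the end, by matching cyclic words.

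Sections~\ref{sec:normal}--\ref{sec:alg} prove part~(a), and Section~\ref{sec:isotopy} proves part~(b).

\section{Preliminaries}\label{sec:pre}

Graphs may have multiple edges, and loops of $G$ are removed by subdivision. The \emphh{rotation} at a vertex lists its edges in counterclockwise cyclic order. An isotopy class in the plane is given by the rotations, the grouping of facial walks and isolated vertices into faces, and the outer face. An $H$-compatible embedding is given by the rotations, the order of the edges across each pipe, and the outer facial walk and surrounding face of each component of $G$ that lies in a single cluster. An embedding of a tree and its cyclic \emphh{leaf order} determine each other, and each can be computed from the other in linear time.

A \emphh{literal} is a Boolean variable, its negation, or a constant. A vertex of degree at least three may be \emphh{constrained}, that is, equipped with a literal and a reference rotation. The other vertices are \emphh{free}. An embedding \emphh{respects} a truth assignment if every constrained vertex has its reference rotation when its literal is true, and the reverse rotation otherwise.

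An \emphh{input} consists of $G,H,\gamma$, constraints on vertices of $G$, and a set of equations, each saying that two literals are equal. A \emphh{solution} is an assignment satisfying the equations together with an $H$-compatible embedding that respects it. An input with a solution is \emphh{positive}. Prescribed rotations are expressed by constant literals.

\medskip
\noindent{\bf It suffices to treat positive inputs.}
A proposed embedding can be verified in $O(n)$ time. We check that each pipe lists the right edges and that the prescribed rotations are used. For each disc we add its boundary circle to the part of $G$ inside it and check planarity by Euler's formula. In case~(b) we also obtain the faces of $G$ by merging faces of its overlay with the discs and pipes, and compare them with the prescribed ones.

Suppose, then, that an algorithm finds the required embedding within $cn$ steps whenever one exists. On an arbitrary input we run it for at most $cn$ steps, and reject if it fails to finish, attempts an undefined operation, or produces an output that fails verification. This solves the decision problem. So in Section~\ref{sec:proof} we assume that the required embedding exists.

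\medskip
The first lemma is a form of the embedding trees of~\cite{BR16,BFR23}.

\begin{lemma}\label{lem:trees}
Let $\Gamma$ be a connected graph with constraints that has an embedding in the sphere respecting some assignment. Let $Z$ be a set of pairwise non-adjacent free vertices such that $\Gamma-z$ is connected and $\Gamma-z-z'$ has at most two components, for all $z,z'\in Z$. In linear time one can compute new variables, new equations, and for each $z\in Z$ a tree $T_z$ with constraints whose leaves are the edges at $z$, with the following property.

Let $\alpha$ be an assignment of the old variables and $\sigma_z$ a cyclic order of the edges at $z$, for $z\in Z$. Then $\Gamma$ has an embedding in the sphere that respects $\alpha$ and has the rotations $\sigma_z$ if and only if $\alpha$ extends to a solution of the new equations that is respected by an embedding of each $T_z$ with leaf order $\sigma_z$. From the latter data the embedding of $\Gamma$ can be computed in linear time.

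If $\deg z\le2$, then $T_z$ has one inner vertex. Otherwise all its inner vertices have degree at least three.
\end{lemma}

\begin{proof}
Suppose that the blocks of $\Gamma$ are embedded so that at each constrained vertex they agree with the rotation required by $\alpha$. Then they can be combined. At a free cut vertex we put them side by side, and at a constrained one we use the required rotation. The result is planar because no two blocks alternate in that rotation; otherwise no embedding of $\Gamma$ would respect any assignment. Each $z\in Z$ lies in only one block. So it suffices to treat a single block $B$, with the reference rotations restricted to $B$. We may assume that $B$ has at least three edges.

We use the following facts about the SPQR-tree of $B$~\cite{HT73,DT96,GM01}. It can be computed in linear time. Its nodes are graphs of linear total size, called skeletons, each a cycle, a bond of at least three parallel edges, or a simple $3$-connected graph. The embeddings of $B$ in the sphere correspond to independent choices of embeddings of the skeletons. The skeletons containing a vertex $v$ form a subtree, and attaching a leaf for each edge of $B$ at $v$ gives a tree $T_v$. The edges of $T_v$ at a node correspond to the edges at $v$ in that skeleton, and the rotation at $v$ in $B$ is the resulting leaf order of $T_v$. The $3$-connected skeletons can be embedded in linear time~\cite{HT74}.

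Call a skeleton rigid if it is $3$-connected or is a bond with a constrained vertex. By hypothesis, the reference rotation at a constrained vertex $v$ is a leaf order of $T_v$, so it induces a rotation at $v$ in every skeleton containing $v$. Thus a rigid skeleton has only two possible embeddings, which are mirror images, and we introduce a variable that chooses between them. The constraint at $v$ says exactly that each rigid skeleton containing $v$ has the induced rotation at $v$ if the literal of $v$ is true, and the reverse one otherwise. This is one equation for each such skeleton.

The other skeletons are cycles, which have one embedding, and bonds with two free vertices, in which the rotation at one vertex is arbitrary and determines the embedding. For $z\in Z$ of degree at least three, suppress the nodes of degree two in $T_z$, constrain the rigid nodes by their variables, and leave the others free. No bond has both vertices in $Z$, since deleting them would leave at least three components. Hence each non-rigid bond is a node of at most one of these trees, and the claimed equivalence follows.
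\end{proof}

The second lemma is a version with boundary of the fact that some closed curve crosses each edge of a plane bipartite graph exactly once~\cite{FKMP15,F17}.

\begin{lemma}\label{lem:arc}
Let the boundary of a disc $D$ be divided into two arcs $A$ and $B$. Let a bipartite graph, with left and right vertices, be embedded in $D$. Suppose that, in addition and without crossings, each left vertex is joined to $A$ by at most one curve and each right vertex to $B$ by at most one curve. Then some simple arc between the two common points of $A$ and $B$ separates the left vertices and $A$ from the right vertices and $B$, crosses every edge exactly once, and avoids the additional curves. The order of the crossings can be computed in linear time.
\end{lemma}

\begin{proof}
Let $A^+$ be the union of $A$, the curves ending on $A$, and their vertices. Let $J$ be the incidence graph between the faces of the drawing in $D$ on one side, and $A^+$ and the remaining left vertices on the other. The two faces along an edge are both incident with its left end. The two faces along a curve ending on $A$ are both incident with $A^+$. We can pass from one side of a curve ending on $B$ to the other by going around its vertex, crossing only edges. Hence $J$ is connected.

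Draw a spanning tree of $J$, using a point in each face joined by disjoint curves to its neighbors. Together with $A^+$ this forms a tree that contains all left vertices and meets the edges only at their left ends. The frontier of a thin neighborhood of this tree gives the required arc, and a walk around the tree lists the crossings.
\end{proof}

\section{Approximation of maps by embeddings}\label{sec:approx}

We derive Corollary~\ref{cor:main} from Theorem~\ref{thm:main}. A drawing, viewed as a map $G\to\mathbb R^2$, is approximable by an embedding if it is a uniform limit of embeddings. We use the following known equivalence~\cite[Section~3]{F17}; see also~\cite{CEX15,FK18}. A drawing given by a simplicial map onto a straight-line plane graph $H$ is approximable by an embedding (from a given isotopy class) if and only if $G$ has an $H$-compatible embedding (in that class).

\begin{proof}[Proof of Corollary~\ref{cor:main}]
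As usual, arithmetic on coordinates has unit cost. Test all pairs of segments. If two of them cross transversally at a point interior to both, the answer is negative. Otherwise the image of the drawing is a straight-line plane graph $H$ whose vertices are the end points of the segments and the images of the vertices. So $H$ has size $O(n)$.

Sort these points lexicographically once. For each segment, list in $O(n)$ time the points on it in this order, and subdivide $G$ accordingly. Consecutive points give the edges of $H$, and radix sorting removes repetitions. We find the rotations of $H$ by sorting, and its nesting by shooting one ray from each component. In $O(n^2)$ time we have obtained a simplicial map of size $O(n^2)$, to which Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All inputs in this section are positive. The \emphh{weight} of a pipe is the number of edges mapped to it. We delete empty clusters and pipes of weight zero.

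\subsection{The normal form}\label{sec:normal}

A \emphh{piece} of a cluster is a component of the subgraph of $G$ mapped to it. The \emphh{terminals} of a piece are the half-edges that leave it through pipes. An input is in \emphh{normal form} if every cluster satisfies one of the following conditions.
\begin{enumerate}[(1)]
\item It consists of one free vertex whose degree is not two, and all its pipes have weight one. Such a cluster is a \emphh{junction}.
\item One of its pipes is designated as its \emphh{base}, and the others are its \emphh{branches}. Every piece has at least one terminal in the base and at most one other terminal. Every piece is a single vertex, or a tree all of whose vertices have degree at least three in $G$.
\end{enumerate}
In case~(2), a piece with one terminal in the base and one in a branch is a vertex of degree two, which we call \emphh{plain}. A cluster with exactly two pipes and only plain pieces is \emphh{idle}; either pipe can serve as its base. A cluster that is neither a junction nor idle is \emphh{active}. Counting terminals piece by piece gives:
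\begin{equation}\label{eq:heavy}
\text{the base of an active cluster has weight at least $2$, and larger weight than each branch.}
\end{equation}

We now define the \emphh{expansion} of a disc $D$, where $D$ is either the disc of a cluster or the union of a pipe and its two discs. Number the valves on $\partial D$ counterclockwise by $0,\dots,d-1$. A pipe may contribute two of them. Let $C$ be a component of the subgraph of $G$ mapped into $D$. Its terminals are the half-edges that leave $D$, and $S(C)$ is the set of valves that they cross.

Form a graph $\hat C$ from $C$ as follows. For each $a\in S(C)$, let the terminals at $a$ end in a new free vertex $z_a$. If $|S(C)|\ge2$, add a vertex $z$ adjacent to all the $z_a$. If $|S(C)|\ge3$, prescribe at $z$ the rotation in which the indices $a$ decrease. A solution gives an embedding of $\hat C$ in the sphere, with the new vertices outside $D$. Since $C$ is connected, Lemma~\ref{lem:trees} applies to $\hat C$ with $Z=\{z_a: a\in S(C)\}$.

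Add the new equations to the input. Let $T_a(C)$ be the tree $T_{z_a}$ with all reference rotations reversed. We regard its leaves as half-edges: they are the terminals of $C$ at $a$ and, if $|S(C)|\ge2$, one more half-edge, its \emphh{tail}. If $S(C)=\emptyset$, we delete $C$ and say that it \emphh{vanishes}. Otherwise we replace $C$ by the tree $T(C)$ formed by all the $T_a(C)$. If there are two tails, they are joined into one edge, and if there are at least three, they end in a new free vertex.

In $H$ we replace $D$ by the following clusters and pipes.
\begin{itemize}
\item For each valve $a$ there is a cluster $\nu_a$ whose pieces are the trees $T_a(C)$. Its base is the old pipe at $a$.
\item For each pair $S=\{a,b\}$ that occurs as some $S(C)$ there is one pipe $\nu_a\nu_b$, called a \emphh{chord}. It contains the edges formed by the tails of all $C$ with $S(C)=S$.
\item For each $C$ with at least three valves in $S=S(C)$, the new vertex forms a junction. It is joined by pipes to the clusters $\nu_a$, $a\in S$, in increasing order of $a$.
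\end{itemize}
In the rotation at $\nu_a$, the base is followed by the new pipes in increasing order of their keys. The key of the pipe belonging to $S$ is the sum of the minimum and the maximum of $(b-a)\bmod d$ over $b\in S\setminus\{a\}$. The new clusters satisfy (1) or~(2), and $H$ remains loopless. Using bucket sorting, the expansion takes time linear in $d$ and the size of the components $C$.

\begin{lemma}\label{lem:expand}
The expanded input is positive, and its thickening can be placed inside $\mathcal H$ by changing only $D$. Every solution of the expanded input gives a solution of the old input in which $D$ is regarded as a single cluster, with the same orders in the pipes outside $D$.
\end{lemma}

\begin{proof}
Take a solution and delete the vanishing components. For every other $C$, let $\Delta_C$ be a thin neighborhood of $C$ together with the faces that it encloses in $D$. These discs are disjoint, and each terminal of $C$ leaves $\Delta_C$ once. By Lemma~\ref{lem:trees}, the assignment extends to the new variables so that $T(C)$ can be drawn in $\Delta_C$ in place of $C$, with the same cyclic order of terminals. The reference rotations were reversed because $z_a$ lies outside $D$ and $T_a(C)$ lies inside.

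Let $D_{\nu_a}$ be a thin neighborhood of the valve $a$ and all the trees $T_a(C)$ without their tails, with its holes filled in. The holes contain nothing, since everything else is connected to another valve. So these are disjoint discs. Put a small disc around each new junction vertex. The rest of the drawing in $D$ consists of disjoint arcs between the discs. The region between two arcs from $D_{\nu_a}$ to $D_{\nu_b}$ does not reach $\partial D$, and hence contains only further arcs of the same kind. So all these arcs fit into one pipe.

Suppose that at $\nu_a$, counterclockwise from the base, the pipe of $S$ precedes the pipe of $S'$. By planarity, $(b-a)\bmod d\le (b'-a)\bmod d$ for all $b\in S\setminus\{a\}$ and $b'\in S'\setminus\{a\}$. So the first key is at most the second. Equality would make both pipes the same chord. Thus we have drawn the new thickening, with the stated rotations, and a solution in it.

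Conversely, any solution of the expanded input draws the trees $T(C)$ disjointly in $D$. Lemma~\ref{lem:trees} turns the leaf orders of the trees $T_a(C)$ into an embedding of $\hat C$. This gives a drawing of $C$ in a disc with the same cyclic order of terminals as $T(C)$, and we put it in a thin neighborhood of $T(C)$. The vanishing components are embedded by the same lemma and placed anywhere in $D$.
\end{proof}

Expanding the disc of each original cluster once brings the input to normal form in $O(n)$ time.

\subsection{Derivative}\label{sec:derivative}

Let the input be in normal form. Let $\rho=\lambda\mu$ be a pipe that is the base of both $\lambda$ and $\mu$, and suppose that at least one of them is active. The \emphh{derivative at $\rho$} is the expansion of the union $D$ of $D_\lambda$, $\rho$ and $D_\mu$. It is again in normal form.

We picture $\lambda$ on the left and $\mu$ on the right. The valves on $\partial D$ then belong to the branches of $\lambda$ on the left and to those of $\mu$ on the right. A chord joining a left valve to a right valve is a \emphh{cross chord}.

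An edge in $\rho$ with two plain ends is a \emphh{through edge}. It forms a component $C$ by itself, and $T(C)=C$. So a through edge stays in $G$ unchanged, and only moves from $\rho$ to a cross chord. All other components in $D$ are \emphh{touched}. Let $t$ be the number of edges in $\rho$ that are not through edges, and call $s=t+d$ the \emphh{size} of the derivative. The touched components have total size $O(t)$, by~(2).

\begin{lemma}\label{lem:derivative}
The derivative is positive, and each of its solutions gives a solution of the old input.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:expand}, it remains only to divide $D$ into two discs and a pipe. Contract the pieces of $\lambda$ and $\mu$ to left and right vertices. By~(2), each has at most one terminal leaving $D$, so Lemma~\ref{lem:arc} applies. Undo the contractions and thicken the resulting arc. A homeomorphism of $D$ that fixes $\partial D$ takes the thickened arc to $\rho$.
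\end{proof}

Let the \emphh{potential} $p$ be the sum over all pipes of the weight minus one. It is non-negative, and it is $O(n)$ when the normal form is first reached.

\begin{lemma}\label{lem:potential}
A derivative of size $s$ decreases $p$ by a positive integer that is at least $s/12$.
\end{lemma}

\begin{proof}
Let $w$ be the weight of $\rho$, let $q$ be the number of chords, and let $m$ be the number of components with $|S(C)|=2$. The decrease is $\delta=(w-1)-(m-q)$.

A through edge contributes $0$ to $w-m$. A touched component with $k\ge2$ edges in $\rho$ contributes at least $k-1\ge k/2$. A touched component with one edge in $\rho$ has an end of degree one, so $|S(C)|\le1$ and it contributes $1$. Hence $\delta\ge t/2+q-1$.

If $q=0$, then $\delta=w-1\ge1$ by~\eqref{eq:heavy}. If $q\ge1$, then $\delta>0$ unless $q=1$ and $t=0$, in which case both $\lambda$ and $\mu$ would be idle. So $\delta\ge1$.

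Each valve is crossed by a terminal of a through edge or of a touched component. At most $2q$ valves are of the first kind. At most $2t$ are of the second kind, since the touched components contain at most $2t$ pieces. Thus $s\le3t+2q\le6(\delta+1)\le12\delta$.
\end{proof}

\begin{lemma}\label{lem:count}
Given the weights of the branches and the number of terminals of touched components at each valve, one can find in $O(d)$ time all cross chords that receive through edges, their order from top to bottom, and the number of through edges in each.
\end{lemma}

\begin{proof}
Subtraction gives the number of terminals of through edges at each valve. Fix a solution, and number these terminals from top to bottom on each side of $D$. The through edges and their terminals form disjoint arcs from left to right, so the $i$-th terminal on the left is joined to the $i$-th on the right. Each valve $a$ holds a known interval $P_a$ of numbers. Exactly $|P_a\cap P_c|$ through edges go from the left valve $a$ to the right valve $c$. Merging the two sequences of intervals gives all non-zero values in order.
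\end{proof}

A \emphh{corridor} is a maximal path of $H$ whose interior clusters are idle and whose ends, which may coincide, are not. A \emphh{ring} is a cycle of idle clusters. Every pipe lies in exactly one corridor or ring, and the weight is constant along each. A corridor is \emphh{ready} if at both ends it is the base of an active cluster.

\begin{lemma}\label{lem:ready}
If some cluster is active, then some corridor is ready.
\end{lemma}

\begin{proof}
Take an active cluster whose base has maximum weight, and follow the corridor that starts with this base. Its weight is at least two, so its other end is not a junction, and is therefore active. By~\eqref{eq:heavy} and maximality, the corridor does not arrive there as a branch.
\end{proof}

\subsection{Inputs without active clusters}\label{sec:final}

A \emphh{thread} is a maximal path of $G$ whose interior vertices are plain (its ends may coincide), or a cycle of plain vertices. In the second case it is \emphh{closed}.

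Suppose that no cluster is active. Then no vertex is constrained, so any assignment satisfying the equations can be used, and a graph search finds one in linear time. In a component of $H$ with a junction, all weights are one and there is nothing to choose. Every other component is a ring, whose thickening is an annulus. The edges in a ring form closed threads. Each of these goes around the ring exactly once, because a simple closed curve cannot wind around an annulus more than once. Any order of the closed threads across the annulus gives a solution.

The difficulty is that our algorithm will not know which edge lies in which pipe. We recover this information as follows. When the normal form is first reached, direct each pipe and give it its own \emphh{letter}. In a derivative at $\rho$, the cross chords inherit the letter and direction of $\rho$, and every other new pipe gets a new letter. Each edge of $G$ in a pipe records the letter and direction of that pipe. This record never needs updating, since edges move only from a pipe to its cross chords.

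A walk in $H$ spells a word, in which each letter has a sign giving the direction of traversal. The walk is \emphh{smooth} if none of its interior clusters is a junction and it passes each of them between the base and a branch.

\begin{lemma}\label{lem:words}
At any stage, let $P$ and $Q$ be smooth walks that are indexed by the same interval of integers and spell the same word. Suppose that they have the same first pipe if the interval has a first element, and the same last pipe if it has a last element. Then $P=Q$.
\end{lemma}

\begin{proof}
This is clear while all letters are distinct. Suppose that it holds before a derivative at $\rho$, and let $P,Q$ be walks after it. A pipe with a new letter occurs in $P$ and $Q$ at the same positions. Its neighbors in a smooth walk are the bases of the clusters $\nu_a$ at its ends, so they too are the same in $P$ and $Q$. By cutting the walks at these pipes, we may assume that no new letter occurs.

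If the common first or last pipe is a cross chord, extend both walks at that end by the base of the cluster there. Now every cross chord is preceded and followed by bases, which determine it. Replacing each cross chord by $\rho$ gives two smooth walks before the derivative that satisfy the hypothesis. They are equal by induction, and hence so are $P$ and $Q$.
\end{proof}

\begin{lemma}\label{lem:locate}
Suppose that no cluster is active. Given $G$, $H$, their letters, and the pipes of the edges at each junction, one can compute $\gamma$ in linear time.
\end{lemma}

\begin{proof}
From each junction, follow each thread and its corridor simultaneously. This leaves only the closed threads. Apply Lemma~\ref{lem:words} to the two-way infinite walks around the rings. It shows that such a walk, including its starting position and direction, is determined by its word.

Compute the lexicographically least cyclic shift of the word of each closed thread, and of each ring in both directions. This takes linear time~\cite{B80}. Sort the resulting words lexicographically, in time linear in their total length and the number of letters~\cite{AHU74}. Equal words match each closed thread with its ring, and each of its edges with a pipe.
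\end{proof}

\subsection{Algorithm}\label{sec:alg}

The algorithm computes the normal form, takes derivatives until no cluster is active, solves the final input as in Section~\ref{sec:final}, and undoes all operations in reverse order. We show that a derivative of size $s$ can be performed and undone in $O(s)$ time.

\medskip
\noindent{\bf Data structures.}
We store $G$ with its plain vertices marked, and $H$ with its rotations and weights. Each junction stores the pipes of its edges. Each active cluster stores its base and its non-plain pieces, with the pipes of their terminals. The branches of an active cluster carry distinct integer \emphh{names}. We do not store the cluster of a plain vertex, or the set of edges in a pipe.

An interior cluster of a corridor \emphh{faces} the end toward which its base leads. Likewise, a plain vertex faces the end of its thread toward which its terminal in the base leads. For each corridor we store its two ends and the number of interior clusters facing each end. The bases of individual idle clusters are not stored. We keep a list of the ready corridors.

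For each thread that is not closed we store its two ends, which point back to it, and for each end a linked list with the following property.
\begin{itemize}
\item[$(*)$] The list has one entry for each interior vertex facing that end, in order of distance from that end. If the vertex lies in an active cluster, the entry is the name of the branch that contains its other edge.
\end{itemize}
Entries for vertices in idle clusters are arbitrary. All of this can be initialized in $O(n)$ time.

A thread that enters a corridor passes through all its interior clusters. Therefore we may redistribute the bases of these clusters at will, as long as the number facing each end is kept. This preserves $(*)$ and requires no work.

\medskip
\noindent{\bf Taking a derivative.}
Choose a ready corridor. If it consists of one pipe, let $\rho$ be this pipe. Otherwise some interior cluster faces one of its ends, say $\lambda$. By redistribution we may assume that the neighbor $\mu$ of $\lambda$ in the corridor does so, and we let $\rho=\lambda\mu$. Proceed as follows.

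\begin{enumerate}
\item \emph{Find the touched components.} Follow the terminals in $\rho$ of the non-plain pieces of $\lambda$ and $\mu$. If such an edge ends in a plain vertex $v$, we need the branch that contains the other edge of $v$. An idle cluster has only one branch. In any case $v$ is the first interior vertex of a thread and faces the end from which we came, so in an active cluster the first entry of that end's list names the branch. Two arrays indexed by names, one for $\lambda$ and one for $\mu$, are updated in $O(d)$ time and translate names into branches.

\item \emph{Expand.} Replace each touched component $C$ by $T(C)$, or delete it if it vanishes. Together with Lemma~\ref{lem:count}, this gives the new pipes, their weights and rotations, and the type of each new cluster.

\item \emph{Name the new branches.} Consider a cross chord between a left valve $a$ and a right valve $c$. At $\nu_a$ it gets the name that $c$ had at $\mu$, and at $\nu_c$ it gets the name that $a$ had at $\lambda$. All branches that receive no name in this way get unused names. The names at each cluster are then distinct.

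\item \emph{Update the threads.} Removing the touched components deletes some one-edge threads and shortens others at their ends. Each plain vertex removed is the first entry of a list. Each new edge starts as a thread with empty lists. Each new plain vertex then joins two thread ends, so we concatenate the lists, inserting its entry in one of them. If a thread becomes closed, we discard its lists.

\item \emph{Update the corridors.} Remove $\rho$ from its corridor, adjusting the count if $\mu$ was idle. Make each new pipe a corridor. At each idle $\nu_a$, join the two corridors that meet there and count $\nu_a$ as facing along its base; discard the result if it is a ring. Update the list of ready corridors.
\end{enumerate}

No through edge is visited, and each of the five steps takes $O(s)$ time. We must check that $(*)$ survives at the through edges.

Consider a through edge from a left valve $a$ to a right valve $c$. Before the derivative, its left end faces right and has branch $a$, and its right end faces left and has branch $c$. Afterwards its left end lies in $\nu_a$ and faces left, and its right end lies in $\nu_c$ and faces right. So the edge still contributes one entry to each of the two lists, in the same position. If $\mu$ was active, the entry of the left-facing vertex was the name of $c$, and by step~3 it is still correct.

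If $\mu$ was idle, that entry was arbitrary. In this case every component in $D$ contains exactly one piece of $\lambda$. It therefore has at most one terminal on the left, and it has a terminal in the only branch of $\mu$. Hence $\nu_a$ is idle, and an arbitrary entry is allowed. The right-facing vertex is treated symmetrically. This proves $(*)$.

\medskip
\noindent{\bf Constructing an embedding.}
When no corridor is ready, no cluster is active, by Lemma~\ref{lem:ready}. We solve the equations, apply Lemma~\ref{lem:locate}, and obtain a solution of the final input. The order in each pipe is kept as a doubly linked list of edges, in which an edge can be deleted or used as a place of insertion without knowing its pipe.

To undo a derivative we make the proof of Lemma~\ref{lem:derivative} algorithmic, using the touched components and the other data saved when it was taken.

\begin{enumerate}
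\item Embed each touched component by Lemma~\ref{lem:trees}, using the known rotations of the trees $T_a(C)$.

\item Delete the edges of these trees from the lists of the new pipes. Concatenate what remains of the cross chords, in the order given by Lemma~\ref{lem:count}. This is the list of through edges from top to bottom.

\item The through edges and their terminals cut $D$ into cells. Mark the terminals of the touched components. In the lists of the left branches, read consecutively from top to bottom, the marked terminals form maximal runs. Each run consists of the left terminals of one cell. The terminal just before the run, if there is one, leads to the through edge that bounds this cell from above. Scanning from the marked terminals finds all runs and these edges in $O(s)$ time. Do the same on the right.

\item We now know the drawing in each cell that contains a touched component with terminals. Apply Lemma~\ref{lem:arc} in each such cell, with the pieces contracted and the boundary divided at the midpoints of its top and bottom sides. Insert the resulting sequence of edges after the through edge above the cell, or at the start for the top cell.

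\item Apply Lemma~\ref{lem:arc} to each vanishing component alone, and insert its edges as one consecutive block anywhere in the list.
\end{enumerate}

The arcs found in the cells, together with arbitrary arcs across the empty cells, form one arc across $D$. A vanishing component can be drawn in a small disc around any point of this arc that is not on an edge. So the list obtained is the order in $\rho$ of a solution. The lists of the branches are unchanged, and the time is $O(s)$. Finally, the initial expansions are undone as in Lemma~\ref{lem:expand}.

\medskip
\noindent{\bf Running time analysis.}
By Lemma~\ref{lem:potential}, the sizes of all derivatives add up to $O(n)$. So taking and undoing them costs $O(n)$ time. It also follows that only $O(n)$ vertices, edges, pipes, names, letters and equations are ever created, so the final input is solved in $O(n)$ time. Together with the verification described in Section~\ref{sec:pre}, this proves Theorem~\ref{thm:main}(a).

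\begin{remark}\label{rem:nonor}
Two changes extend part~(a) to non-orientable thickenings, given by signed rotation systems. Rotations now refer to a fixed orientation of each disc. First, before taking a derivative at a twisted pipe $\lambda\mu$, reverse the orientation of $D_\mu$. This reverses the order of its branches, changes the signs of its pipes, and negates the literals in its non-plain pieces, in $O(s)$ time. Second, the thickening of a ring may be a M\"obius band. Then at most one closed thread goes around it once and all others go around twice. So in Lemma~\ref{lem:locate} we match the primitive roots of the words. We put the thread that goes around once, if any, in the middle and nest the others around it in any order.
\end{remark}

\subsection{A prescribed isotopy class}\label{sec:isotopy}

We turn to part~(b). Prescribe all rotations of $G$ as in the given class, and fix an $H$-compatible embedding $\psi_0$ in this class. In an expansion, the rotations of $C$ now determine the cyclic order of its terminals, which we find by tracing a facial walk. So each $T_a(C)$ can be taken to be a single vertex with a prescribed rotation, and no variables are needed.

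Number the initial expansions and the derivatives in the order in which they are performed. Starting from $\psi_0$, the proof of Lemma~\ref{lem:expand} gives, after $i$ operations, a solution $\psi_i$ in a thickening $\mathcal H_i$, where $\mathcal H_0\supseteq\mathcal H_1\supseteq\cdots$ are subsets of the plane.

Give each face of $\psi_0$ its own \emphh{color}. An operation destroys the faces that lie inside a disc $\Delta_C$ or are enclosed by a vanishing component. The other faces remain distinct and keep their colors. The algorithm can maintain the color of each side of each edge. The initial colors are given by the isotopy class, and each side of a new edge of $T(C)$ shares a facial walk of $T(C)$ with a side of a terminal.

For a component $K$ of $G$, let $f(K)$ be the color of the face surrounding $K$, and let the \emphh{depth} of $K$ be the number of components that enclose it. Both are given by the isotopy class, and neither changes until $K$ vanishes.

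The algorithm of Section~\ref{sec:alg} has two kinds of free choices that affect the isotopy class. We make them as follows.

\begin{enumerate}[(i)]
\item Consider a pipe of weight $w$ in a ring of the final input. Each closed thread separates the plane, so the $w+1$ colors seen across the pipe in the final $\psi_i$ are distinct. Consecutive edges have the same color on the sides that face each other. This determines their order, and we compute it with an array indexed by colors.

\item When an operation is undone, its vanishing components are inserted in order of increasing depth. We take the facial walk of color $f(K)$ as the outer walk of $K$. Consider the edges already present in $\rho$, for a derivative, or meeting $D$, for an initial expansion. We insert $K$ next to a side of color $f(K)$ of one of them. If there are no such edges, we insert $K$ anywhere.
\end{enumerate}

\begin{lemma}\label{lem:isotopy}
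The side required in {\rm(ii)} exists. The solution $\chi_i$ that the algorithm finds for the $i$-th input is carried to $\psi_i$ by an isotopy of the plane that is the identity outside $\mathcal H_i$.
\end{lemma}

\begin{proof}
We use backward induction. For the final input, $\chi_i$ and $\psi_i$ have the same order in every pipe by~(i), which gives the claim.

Assume the claim for $i+1$, and at first ignore the vanishing components. Then $\chi_i$ and $\psi_i$ arise from $\chi_{i+1}$ and $\psi_{i+1}$ by substituting each $C$ for $T(C)$ in a thin neighborhood and applying a homeomorphism of $D$ that fixes $\partial D$. The substitution is determined up to isotopy by the rotations of $C$, and the homeomorphism is isotopic to the identity relative to $\partial D$. So the two embeddings are related by an isotopy of the required kind.

Suppose that this is still true when $K$ is about to be inserted, and let $G^+$ be the graph present at that moment. Let $F$ be the face of $\psi_i(G^+)$ that contains $\psi_i(K)$. Every missing component lies in $D$ and has depth at least that of $K$. So it encloses neither $K$ nor any part of $G^+$. Hence the sides of edges of $G^+$ that lie on $F$ are exactly those of color $f(K)$.

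Suppose that there are edges as in~(ii). In $\psi_i$, walk from $K$ to the first of them, along a valve of $\rho$ or inside $D$, respectively. We arrive at a side of color $f(K)$, so the required side exists. Inserting $K$ next to any such side puts it in the face corresponding to $F$, and in the component $\Sigma$ of $\mathcal H_i$ that contains $D$. The set $F\cap\Sigma$ is connected. Indeed, a path in $F$ that leaves $\Sigma$ returns through the same boundary circle and can be rerouted along that circle, which avoids $G$.

If there are no edges as in~(ii), then $D\setminus G^+$ is connected in both embeddings. It contains a point of $\partial\mathcal H_i$, which the isotopy fixes.

In both cases the two copies of $K$ lie in small discs in corresponding connected regions of $\Sigma\setminus G^+$. They have the same rotations and the same outer walk. So a further isotopy within that region moves one to the other.
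\end{proof}

In particular, $\chi_0$ lies in the prescribed class. It remains to implement~(ii) in linear total time. One bucket sort orders all components by depth. The sides of edges that are handled explicitly when an operation is undone can be looked up in an array indexed by colors. This leaves the through edges, for which we prepare the answers in advance.

\begin{lemma}\label{lem:queries}
Once $\gamma$ is known for the final input, the following queries can be answered together in $O(n)$ time: for each component $K$ that vanishes in a derivative at a pipe $\rho$, find a through edge of $\rho$ with a side of color $f(K)$, if there is one.
\end{lemma}

\begin{proof}
Form a forest on all pipes that ever existed from the first normal form on, in which the children of a pipe are its cross chords. During its life an edge $e$ descends along a path of this forest, from a pipe $\mathrm{top}(e)$ to a pipe $\mathrm{bot}(e)$. Both are known: $\mathrm{bot}(e)$ is either the pipe whose derivative removed $e$ or the pipe of $e$ in the final input. The through edges of $\rho$ are the edges whose path contains $\rho$ and does not end there.

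Traverse the forest in postorder, keeping a doubly linked list for each color. On leaving a pipe $\rho$, first answer its queries. Then append the sides of the edges with $\mathrm{bot}(e)=\rho$ to the lists of their colors, and then delete the sides of the edges with $\mathrm{top}(e)=\rho$.

When the queries of $\rho$ are answered, an edge $e$ is listed exactly if $\mathrm{bot}(e)$ has been left and $\mathrm{top}(e)$ has not. In that case $\mathrm{top}(e)$ is $\rho$ or an ancestor of $\rho$. So a listed edge is a through edge of $\rho$ exactly if $\mathrm{bot}(e)$ is a proper descendant of $\rho$, and all through edges of $\rho$ are listed. These descendants are the pipes left most recently. Therefore it suffices to inspect the last entry in the list of $f(K)$, which takes constant time by comparing postorder numbers.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
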